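\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\acc}{acc}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\ZFC}{\mathrm{ZFC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title[The failure of diamond requires $o(\kappa)=\kappa^{++}$]{The failure of diamond at the first $\omega$ inaccessible cardinals requires $o(\kappa)=\kappa^{++}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
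\subjclass[2020]{03E45; 03E35, 03E55}
\keywords{Diamond, inaccessible cardinal, core model, covering lemma}

\begin{document}

\begin{abstract}
If diamond fails at infinitely many inaccessible cardinals which are not Mahlo, then there is an inner model with $o(\kappa)=\kappa^{++}$. This is close to the hypothesis from which Woodin and Golshani force the failure of diamond. If the singular cardinals hypothesis holds as well, then there is a mouse with a strong cardinal.
\end{abstract}

\maketitle

\section{Introduction}

We ask how much large cardinal strength is needed to make Jensen's diamond \cite{jensen} fail at inaccessible cardinals, and we prove lower bounds which come close to the known upper bounds. Inaccessible always means strongly inaccessible.

Let $S$ be a stationary subset of a regular cardinal $\kappa>\omega$. The principle $\Diamond_\kappa(S)$ says that some sequence $\langle A_\alpha\mid\alpha\in S\rangle$ guesses every $X\subseteq\kappa$, in the sense that $X\cap\alpha=A_\alpha$ for stationarily many $\alpha\in S$. We write $\Diamond_\kappa$ when $S=\kappa$, and $\Diamond_\kappa(\cof\varepsilon)$ when $S$ is the set of points of cofinality $\varepsilon$.

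At successor cardinals above $\omega_1$, diamond is a matter of cardinal arithmetic, by Shelah \cite{shelah}. The first model in which it fails at an inaccessible cardinal is due to Woodin \cite{cummings}, who used Radin forcing. Ben-Neria, Garti and Hayut \cite{bgh} obtained the failure of weak diamond in a model of this kind. Golshani \cite{golshani}, starting from a $(\kappa+3)$-strong cardinal, moved both failures to the least inaccessible. Ben-Neria and Zhang \cite{bz} found a second method, based on overlapping extenders. The singular cardinals hypothesis (SCH) fails in all these models, and Golshani asked whether his theorem is compatible with GCH.

The published lower bounds are much weaker, and they concern only Mahlo cardinals. Jensen showed that the failure of $\Diamond_\kappa$ at a Mahlo cardinal implies that $0^\sharp$ exists. Zeman \cite{zeman} showed that it gives, for every $\varepsilon<\kappa$, stationarily many $\beta<\kappa$ with $o(\beta)\geq\varepsilon$ in the core model. This is less than one cardinal with $o(\kappa)=\kappa$. We prove the following.

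\begin{theorem}\label{thm:main}
Suppose that $\Diamond_\delta$ fails for infinitely many inaccessible cardinals $\delta$ which are not Mahlo. Then there is an inner model with a cardinal $\kappa$ such that $o(\kappa)=\kappa^{++}$.
\end{theorem}

\begin{theorem}\label{thm:gch}
Suppose in addition that $2^\beta=\beta^+$ for every singular strong limit cardinal $\beta$. Then some mouse is a model of $\ZFC$ with a strong cardinal.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Both theorems apply when diamond, or weak diamond, fails at the first $\omega$ inaccessibles. It is enough that $\Diamond_\delta(\cof\varepsilon)$ fails for one fixed regular $\varepsilon>\omega$; see Theorem \ref{thm:technical}.
\item The hypothesis of Theorem \ref{thm:main} can be forced from a $(\kappa+3)$-strong cardinal (Lemma \ref{lem:upper}). So its consistency strength lies between $o(\kappa)=\kappa^{++}$ and a $(\kappa+3)$-strong cardinal.
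\item By Theorem \ref{thm:gch} and G\"odel's theorem, the same failure together with GCH cannot be obtained from a $(\kappa+3)$-strong cardinal, or even from a strong cardinal, unless that hypothesis is inconsistent.
\item We do not obtain a lower bound for the failure at a single non-Mahlo inaccessible, and we do not improve Zeman's bound for a single Mahlo cardinal. Lemma \ref{lem:kill} shows that the finitely many exceptions are a real feature of our guessing sequences.
\end{enumerate}
\end{remark}

Like Jensen and Zeman, we read the guesses off the core model $K$. Their results need many points which are singular in $K$, and there may be none on a club once $K$ has measures of high order. The main new step is Lemma \ref{lem:singularize}: if $E$ is a suitable club of singular cardinals, then each limit point $\alpha$ of $E$ is already singular in a model built from $E\cap\alpha$ and one set in $K$. This holds whatever the Mitchell order of $\alpha$ may be.

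Section \ref{sec:core} collects what we need about $K$, and Section \ref{sec:clubs} proves the lemma just described. In Section \ref{sec:diamond} we build the diamond sequences and prove the two theorems. Section \ref{sec:sharp} discusses their sharpness.

\section{The core model}\label{sec:core}

A mouse is an iterable premouse in the sense of \cite{ms}. In Sections \ref{sec:core} and \ref{sec:clubs} we assume:
\begin{equation}\tag{H}
\text{no mouse satisfies $\ZFC$ + ``there is a strong cardinal''.}
\end{equation}
Then there is no sharp for an inner model with a strong cardinal, and the core model $K$ exists. Let $K|\zeta$ be its level of height $\zeta$, and let $K\|\zeta$ be that level without its top extender. We use the following freely.
\begin{itemize}
\item The levels of $K$ are sound and acceptable, and no extender is indexed at a cardinal of $K$.
\item (Weak covering \cite{mss}) If $\alpha$ is a singular strong limit cardinal, then $(\alpha^+)^K=\alpha^+$.
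\end{itemize}

We regard a Skolem function $h$ as a partial function on the ordinals, with the standard parameter built in and the other arguments coded by G\"odel pairing. Thus $h''\gamma$ is the hull of $\gamma$ and the parameter whenever $\gamma$ is an infinite cardinal. For a set $T$ of pairs of ordinals, put $T_\nu=\{\gamma\mid(\nu,\gamma)\in T\}$. The set of limit points of a set $E$ is denoted by $\acc(E)$.

\begin{definition}
A limit cardinal $\beta$ is a \emph{cutpoint} if, for every $\kappa<\beta$, the indices of the extenders on the $K$-sequence with critical point $\kappa$ are bounded below $\beta$. A singular cardinal is \emph{suitable} if it is a limit of strong limit cutpoints of cofinality $\omega_1$.
\end{definition}

Let $\delta$ be inaccessible and $\kappa<\delta$. If the extenders with critical point $\kappa$ had indices cofinal in $\delta$, then $K|\delta$ would contradict (H). By the initial segment condition, an extender with critical point $\kappa$ and index above $\delta$ would produce such indices. Hence the cutpoints below $\delta$ contain a club.

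\subsection{Covering}

We use the covering lemma in the form in which it is proved. See \cite[Section 4]{mitchell} for sequences of measures, and \cite[Section 1]{gm} and \cite{mss} for extenders.

\begin{fact}\label{fact:cover}
Let $\lambda$ be suitable, let $\theta>\lambda^+$ be a large regular cardinal, and let $Z\subseteq H_\theta$ have size less than $\lambda$. There is an elementary embedding $\pi:\bar H\to H_\theta$, with $\bar H$ transitive and $Z\cup\{\lambda,K|\lambda\}\subseteq\ran(\pi)$, such that the following holds for $\bar\lambda=\pi^{-1}(\lambda)$ and $\bar K=\pi^{-1}(K|\lambda)$.

There are $\bar\rho<\bar\lambda$, $n<\omega$, and a normal linear iteration $\langle\cM_i\mid i\leq\phi\rangle$ of degree $n$ without drops, with $\Sigma_{n+1}$ Skolem functions $h_i$, such that:
\begin{enumerate}
\item[(a)] $\cM_0=h_0''\bar\rho$, and the extenders used have critical points at least $\bar\rho$ and indices below $\bar\lambda$;
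\item[(b)] $\cM_\phi$ agrees with $\bar K$ below $\bar\lambda$;
\item[(c)] $\pi\restriction\bar K$ extends to an embedding $\tilde\pi$ of $\cM_\phi$ into a mouse $\tilde\cM\in K$, whose Skolem function $\tilde h$ satisfies $\tilde\pi(h_\phi(\nu))=\tilde h(\pi(\nu))$ for $\nu\in\dom(h_\phi)\cap\bar\lambda$.
\end{enumerate}
\end{fact}

To match this with the references, choose a strong limit cutpoint $\mu<\lambda$ of cofinality $\omega_1$ above $|Z|$ and $\cf(\lambda)$. Let $\ran(\pi)\supseteq\mu$ be countably closed, cofinal in $\lambda$ and of size $\mu$. In the comparison of $K$ with $\bar K$, the model $\bar K$ does not move. The $K$-side drops at once, since $\mu$ is a cutpoint and $(\mu^+)^{\bar K}<(\mu^+)^K$. The iteration above is the part after the last drop in model or degree, where cutting the last model down to its first level which projects below $\bar\lambda$ counts as a drop. The mouse $\tilde\cM$ is the ultrapower of $\cM_\phi$ by $\pi\restriction\bar K$.

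Only the following consequence will be used.

\begin{lemma}\label{lem:trace}
Let $\lambda$ be suitable, let $Y\subseteq\lambda$ be a set of cutpoints with $|Y|<\lambda$, and let $z_\beta\in P(\beta)\cap K$ for $\beta\in Y$. Then there are $\rho<\lambda$ and $U\subseteq\lambda\times\lambda$ in $K$ such that
\[
\forall\beta\in Y\setminus\rho\ \ \exists\nu<\beta\ \ (z_\beta=U_\nu\cap\beta).
\]
\end{lemma}

\begin{proof}
Apply Fact \ref{fact:cover} to $Z=Y\cup\{z_\beta\mid\beta\in Y\}$. Put $\rho=\pi(\bar\rho)+1$ and
\[
U=\{(\nu,\gamma)\in\lambda\times\lambda\mid\nu\in\dom(\tilde h)\text{ and }\gamma\in\tilde h(\nu)\}\in K.
\]
Fix $\beta\in Y\setminus\rho$, and let $\pi(\bar\beta)=\beta$ and $\pi(\bar z)=z_\beta$. Let $i$ be the first stage which uses an extender of index at least $\bar\beta$, or $i=\phi$ if there is no such stage. The earlier extenders have all their generators below $\bar\beta$, so $\cM_i=h_i''\bar\beta$.

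The extenders used from stage $i$ on have critical points at least $\bar\beta$. Otherwise the initial segment condition and (b) would give extenders on the $\bar K$-sequence with a fixed critical point and indices cofinal in $\bar\beta$, although $\beta$ is a cutpoint.

Hence the iteration map $j:\cM_i\to\cM_\phi$ is the identity on $\bar\beta$, and the two models have the same subsets of $\bar\beta$. So $\bar z=h_i(\nu)$ for some $\nu<\bar\beta$, and
\[
\bar z=j(\bar z)\cap\bar\beta=h_\phi(\nu)\cap\bar\beta.
\]
Applying $\tilde\pi$ gives $z_\beta=U_{\pi(\nu)}\cap\beta$, and $\pi(\nu)<\beta$.
\end{proof}

\subsection{Collapsing levels}

For reducts, solidity witnesses and the downward extension of embeddings, see \cite{sz}.

\begin{fact}\label{fact:hull}
Let $\lambda$ be a cutpoint, and let $\cN$ be a level of $K$ with $\rho_{n+1}(\cN)=\lambda<\rho_n(\cN)$. Let $\cR$ be the $n$-th reduct of $\cN$, and let $h$ be the $\Sigma_1$ Skolem function of $\cR$, restricted to $\lambda$.
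\begin{enumerate}
\item[(a)] $\cR$ is amenable, has the same subsets of $\lambda$ as $\cN$, and equals $h''\lambda$. Moreover $h''\gamma\prec_{\Sigma_1}\cR$ for each infinite cardinal $\gamma\leq\lambda$.
\item[(b)] If $\alpha<\lambda$ is a sufficiently large limit cardinal and $\alpha\notin h''\alpha$, then the transitive collapse $\bar\cR$ of $h''\alpha$ is the $n$-th reduct of a level $\bar\cN$ of $K$ with $\alpha<\rho_n(\bar\cN)$. In particular, $\bar\cR$ is definable over $\bar\cN$ and has the same subsets of $\alpha$.
\end{enumerate}
\end{fact}

Clause (a) is soundness. For (b), take $\alpha$ so large that $h''\alpha$ contains $\lambda$ and solidity witnesses for the standard parameter. Downward extension gives $\bar\cN$ and an embedding of $\bar\cN$ into $\cN$ with critical point $\alpha$. As $\bar\cN\in K$ and $\alpha$ is a cardinal, $\rho_{n+1}(\bar\cN)=\alpha$, and the witnesses make $\bar\cN$ sound. By the condensation lemma (\cite[Section 8]{ms}, \cite[Theorem 9.3.2]{zemanbook}), either $\bar\cN$ is a proper initial segment of $\cN$ or an extender is indexed at $\alpha$. The second alternative is impossible.

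\section{Clubs of singular cardinals}\label{sec:clubs}

In this section $\delta$ is inaccessible and $E\subseteq\delta$ is a club of singular strong limit cutpoints. Such a club exists exactly when $\delta$ is not Mahlo.

\begin{definition}
Let $\alpha\in\acc(E)\cap\delta$. A set $z\in P(\alpha)\cap K$ \emph{singularizes} $\alpha$ if $\alpha$ is singular in every transitive model of $\ZFC^-$ which has $z$ and $E\cap\alpha$ as elements.
\end{definition}

\begin{lemma}\label{lem:singularize}
Every $\alpha\in\acc(E)\cap\delta$ is singularized by some set.
\end{lemma}

The last step of the proof is Shelah's argument for club guessing, in the form used for pseudo-Prikry sequences by D\v zamonja and Shelah \cite{ds} and by Gitik \cite{gitik2}. Benhamou, Gitik and Hayut \cite{bgh2} used the covering lemma on a related problem, about the forcing which shoots a club through the singular cardinals.

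\begin{proof}
Let $\alpha$ be the least counterexample. For $z\in P(\alpha)\cap K$, write $W_z=L[z,E\cap\alpha]$.

\begin{claim}\label{cl:regular}
$\alpha$ is regular in every $W_z$.
\end{claim}

\begin{proof}
Otherwise a cofinal subset of $\alpha$ of smaller order type lies in $L_\zeta[z,E\cap\alpha]$ for some $\zeta\in(\alpha,\alpha^+)$. By weak covering, some $z'\in P(\alpha)\cap K$ codes both $z$ and a well-ordering of $\alpha$ of type $\zeta$. Then $z'$ singularizes $\alpha$.
\end{proof}

In particular $E\cap\alpha$ has order type $\alpha$, and so $\alpha$ is suitable. Let $\cF$ be the family of closed unbounded subsets of $\alpha$ which belong to some $W_z$. Write $D\subseteq^*D'$ if $D\setminus D'$ is bounded in $\alpha$.

\begin{claim}\label{cl:directed}
If $\mathcal G\subseteq\cF$ and $|\mathcal G|\leq\alpha$, then there is $D\in\cF$ such that $D\subseteq\acc(E)$ and $D\subseteq^*D'$ for all $D'\in\mathcal G$.
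\end{claim}

\begin{proof}
By weak covering there is $\zeta<(\alpha^+)^K$ such that $\mathcal G$ is contained in
\[
B=\bigcup\{L_\zeta[z,E\cap\alpha]\mid z\in P(\alpha)\cap K|\zeta\}.
\]
Let $z^*\in P(\alpha)\cap K$ code $K|\zeta$. In $W_{z^*}$, the cardinal $\alpha$ is regular and $B$ has size $\alpha$. Working there, take a diagonal intersection of the clubs in $B$ and intersect it with $\acc(E)$.
\end{proof}

\begin{claim}\label{cl:avoid}
If $Y\subseteq\acc(E)\cap\alpha$ and $|Y|<\alpha$, then $D\cap Y$ is bounded in $\alpha$ for some $D\in\cF$.
\end{claim}

\begin{proof}
By the minimality of $\alpha$, each $\beta\in Y$ is singularized by some $z_\beta$. Take $\rho$ and $U$ from Lemma \ref{lem:trace}, applied with $\lambda=\alpha$, and let $z\in P(\alpha)\cap K$ code $U$.

Since $\alpha$ is regular in $W_z$, there is a club $D\in W_z$ each of whose points has the form $M\cap\alpha$, where $M\prec(H_{\alpha^+})^{W_z}$ and $U,E\cap\alpha\in M$. Suppose that $\beta=M\cap\alpha$ lies in $Y\setminus\rho$. Then $z_\beta=U_\nu\cap\beta$ for some $\nu<\beta$, and $U_\nu\in M$. So the transitive collapse of $M$ is a model of $\ZFC^-$ which contains $z_\beta$ and $E\cap\beta$, and in which $\beta$ is regular. This contradicts the choice of $z_\beta$. Hence $D\cap Y\subseteq\rho$.
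\end{proof}

Let $\mu=\cf(\alpha)$, and let $\langle\gamma_i\mid i<\mu\rangle$ be increasing and cofinal in $\alpha$. As $\alpha$ is a singular strong limit, $(2^\mu)^+<\alpha$. We choose $D_\xi,D'_\xi\in\cF$ by recursion on $\xi<(2^\mu)^+$.

By Claim \ref{cl:directed}, pick $D_\xi\subseteq\acc(E)$ with $D_\xi\subseteq^*D_\zeta\cap D'_\zeta$ for all $\zeta<\xi$. Whenever $\gamma_i\geq\min D_\xi$, put
\[
f_\xi(i)=\max\bigl(D_\xi\cap(\gamma_i+1)\bigr).
\]
By Claim \ref{cl:avoid}, pick $D'_\xi$ so that $D'_\xi\cap\ran(f_\xi)$ is bounded in $\alpha$.

Let $\zeta<\xi$. The values of $f_\xi$ tend to $\alpha$, so $f_\xi(i)\in D_\zeta\setminus\ran(f_\zeta)$ for all large $i$. For such $i$ we have $f_\xi(i)<f_\zeta(i)$. Color the pair $\{\zeta,\xi\}$ by one such $i$. The Erd\H os--Rado theorem gives an infinite homogeneous set, and thus an infinite descending sequence of ordinals. This contradiction proves the lemma.
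\end{proof}

\section{Diamond at non-Mahlo inaccessibles}\label{sec:diamond}

In this section we prove the following, and then deduce Theorems \ref{thm:main} and \ref{thm:gch}.

\begin{theorem}\label{thm:technical}
Assume \textup{(H)}, and let $\varepsilon>\omega$ be regular. There are only finitely many non-Mahlo inaccessible cardinals $\delta>\varepsilon$ such that $2^\beta=\beta^+$ on a club of $\beta<\delta$ and $\Diamond_\delta(\cof\varepsilon)$ fails.
\end{theorem}

\subsection{The guessing sequence}

Let $\delta>\varepsilon$ be a non-Mahlo inaccessible with $2^\beta=\beta^+$ on a club. Fix a club $E\subseteq\delta$ of singular strong limit cutpoints $\beta>\varepsilon$ with $2^\beta=\beta^+$. By weak covering we can fix surjections
\[
e_\beta:P(\beta)\cap K\to P(\beta)\qquad(\beta\in E).
\]
For $\alpha\in\acc(E)\cap\delta$, let $\cP_\alpha$ be the first level of $K$ which contains a set singularizing $\alpha$. It exists by Lemma \ref{lem:singularize}, and it has size $\alpha$.

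\begin{definition}
Let $\alpha\in\acc(E)\cap\delta$ have cofinality $\varepsilon$. A set $Z\subseteq\alpha$ belongs to $\cA_\alpha$ if there is $T\subseteq\alpha\times\alpha$ in $\cP_\alpha$ such that, for stationarily many $\beta\in E\cap\alpha$,
\[
Z\cap\beta\in\{e_\beta(T_\nu\cap\beta)\mid\nu<\beta\}.
\]
\end{definition}

The next lemma is Silver's counting argument, which Ben-Neria and Zhang \cite[Section 2]{bz} use for the same purpose.

\begin{lemma}\label{lem:size}
$|\cA_\alpha|\leq\alpha$.
\end{lemma}

\begin{proof}
Fix a club $c\subseteq E\cap\alpha$ of order type $\varepsilon$, and let $T$ witness $Z\in\cA_\alpha$. By Fodor's lemma there are $\gamma<\alpha$, a stationary $c'\subseteq c$ and $g:c'\to\gamma$ such that $Z\cap\beta=e_\beta(T_{g(\beta)}\cap\beta)$ for all $\beta\in c'$. So $T$ and $g$ determine $Z$. There are $\alpha$ choices for $T$. There are also $\alpha$ choices for $g$, since $\alpha$ is a strong limit above $\varepsilon$.
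\end{proof}

By Kunen's theorem, $\Diamond_\delta(S)$ follows from the version in which one may make $|\alpha|$ guesses at $\alpha$; the proof in \cite[II.7.14]{kunen} applies to any stationary $S\subseteq\delta$. So if $\Diamond_\delta(\cof\varepsilon)$ fails, there are $X\subseteq\delta$ and a club $C\subseteq\acc(E)$ in $\delta$ such that
\begin{equation}\label{eq:dodge}
X\cap\alpha\notin\cA_\alpha\quad\text{for all $\alpha\in C$ of cofinality $\varepsilon$.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:technical}}

Suppose that $\delta_0<\delta_1<\cdots$ are counterexamples, and let $\lambda=\sup_m\delta_m$. For each $\delta_m$ choose $E_m$, the maps $e_\beta$, and $X_m,C_m$ as above, with $\min E_{m+1}>\delta_m$. The cardinal $\lambda$ is suitable, and $(\lambda^+)^K=\lambda^+$. For $\beta\in E_m$ choose $z_\beta\in P(\beta)\cap K$ with $e_\beta(z_\beta)=X_m\cap\beta$.

Let $\theta$ be a large regular cardinal. Take a continuous increasing chain $\langle N_\xi\mid\xi<\varepsilon\rangle$ of elementary submodels of $H_\theta$ of size $\varepsilon$, with $N_\xi\in N_{\xi+1}$. We arrange that $N_0$ contains $K|\lambda^+$, the map $\beta\mapsto z_\beta$, and the sequence $\langle\delta_m,E_m,C_m\mid m<\omega\rangle$. Put $N=\bigcup_{\xi<\varepsilon}N_\xi$. For $\gamma\leq\lambda$ put
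\[
N[\gamma]=\{f(s)\mid f\in N,\ \dom(f)=\lambda^{<\omega},\ s\in\gamma^{<\omega}\}\prec H_\theta.
\]

Let $\eta=\sup(N\cap\lambda^+)$. Then $\cf(\eta)=\varepsilon$ and $N[\lambda]\cap K|\lambda^+=K\|\eta$. Let $\cN$ be the first level of $K$ of height at least $\eta$ which projects to $\lambda$, and let $n$, $\cR$ and $h$ be as in Fact \ref{fact:hull}. The subsets of $\lambda$ in $\cR$ are exactly those in $K\|\eta$. Also, $\eta$ is either the height of $\cR$ or the successor of $\lambda$ in $\cR$. Define
\[
T=\{(\nu,\gamma)\in\lambda\times\lambda\mid\nu\in\dom(h)\text{ and }\gamma\in h(\nu)\}.
\]

The next two claims say that, above a bound, the sections of $T$ include enough sets and not too many. They are a form of the continuity of the scales derived from fine structure; compare Gitik, Schindler and Shelah \cite{gss} and Adolf and Ben-Neria \cite{ab}. Both rest on $\cf(\lambda)=\omega<\varepsilon$, and this is where infinitely many $\delta_m$ are needed.

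\begin{claim}\label{cl:enough}
There is $\rho<\lambda$ such that, whenever $\beta\in N\cap\bigcup_mE_m$ and $\beta\geq\rho$, we have $z_\beta=T_\nu\cap\beta$ for some $\nu<\beta$.
\end{claim}

\begin{proof}
For $\xi<\varepsilon$, apply Lemma \ref{lem:trace} to $Y=N_\xi\cap\bigcup_mE_m$ to obtain $\rho_\xi$ and $U^\xi$. By elementarity we may take $U^\xi\in N_{\xi+1}$. Then $U^\xi\in K\|\eta$, so $U^\xi\in\cR=h''\lambda$. Since $\cf(\lambda)<\varepsilon$, there is a cardinal $\rho<\lambda$ such that $\rho_\xi<\rho$ and $U^\xi\in h''\rho$ for unboundedly many $\xi$.

Given $\beta$, choose such a $\xi$ with $\beta\in N_\xi$. Then $z_\beta=U^\xi_{\nu'}\cap\beta$ for some $\nu'<\beta$. The hull $h''\beta$ contains $U^\xi$ and $\nu'$, and hence $U^\xi_{\nu'}$. So $U^\xi_{\nu'}=h(\nu)=T_\nu$ for some $\nu<\beta$.
\end{proof}

\begin{claim}\label{cl:few}
There is $\rho<\lambda$ such that $T_\nu\in N[\gamma]$ whenever $\rho\leq\gamma<\lambda$ and $\nu<\gamma$.
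\end{claim}

\begin{proof}
The function $h$ is $\Sigma_1$ over the amenable structure $\cR$. For $\zeta$ below the height of $\cR$, let $h^\zeta$ be the part of $h$ which has a witness in the $\zeta$-th level of $\cR$. The functions $h^\zeta$ belong to $\cR$, they increase with $\zeta$, and their union is $h$.

Each $\ran(h^\zeta)\cap\eta$ is bounded in $\eta$, and the union of these sets is $\eta$. Hence the height of $\cR$ has cofinality $\varepsilon$.

Define $T^\zeta$ from $h^\zeta$ as $T$ was defined from $h$. It is a subset of $\lambda\times\lambda$ in $\cR$, so it lies in $K\|\eta\subseteq N[\lambda]$. Since $\cf(\lambda)<\varepsilon$, there is $\rho<\lambda$ such that $T^\zeta\in N[\rho]$ for cofinally many $\zeta$.

Now let $\rho\leq\gamma<\lambda$ and $\nu<\gamma$. If $\nu\notin\dom(h)$, then $T_\nu=\emptyset$. Otherwise choose one of these $\zeta$ with $\nu\in\dom(h^\zeta)$. Then $T_\nu=T^\zeta_\nu\in N[\gamma]$.
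\end{proof}

Fix $\rho<\lambda$ large enough for both claims and for Fact \ref{fact:hull}(b). Choose $m$ with $\min E_m>\rho$, and write $\delta,E,X,C$ for $\delta_m,E_m,X_m,C_m$. Put
\[
\beta_\xi=\sup(N_\xi\cap\delta)\quad(\xi<\varepsilon),\qquad\alpha=\sup(N\cap\delta).
\]
The ordinals $\beta_\xi$ lie in $N\cap E$ and form a club in $\alpha$. Moreover $\alpha\in C$ and $\cf(\alpha)=\varepsilon$.

\begin{claim}\label{cl:nosing}
We have $\alpha\notin h''\alpha$, and no set $T_\nu\cap\alpha$ with $\nu<\alpha$ singularizes $\alpha$.
\end{claim}

\begin{proof}
First, $N[\alpha]\cap\delta=\alpha$. Indeed, let $f\in N$ and $s\in\alpha^{<\omega}$ with $f(s)<\delta$, and pick $\beta\in N\cap\delta$ above the entries of $s$. As $\delta$ is regular, $\sup(f''\beta^{<\omega}\cap\delta)$ belongs to $N\cap\delta$, so $f(s)<\alpha$.

If $h(\nu)=\alpha$ for some $\nu<\alpha$, then $\alpha=T_\nu\in N[\alpha]$ by Claim \ref{cl:few}. This is impossible.

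The transitive collapse of $N[\alpha]$ is a model of $\ZFC^-$ in which $\alpha$, the image of $\delta$, is regular. It contains $E\cap\alpha$. For $\nu<\alpha$ it also contains $T_\nu\cap\alpha$, the image of $T_\nu\cap\delta\in N[\alpha]$. So $T_\nu\cap\alpha$ does not singularize $\alpha$.
\end{proof}

\begin{claim}\label{cl:low}
$T\cap(\alpha\times\alpha)\in\cP_\alpha$.
\end{claim}

\begin{proof}
Let $\bar\cR$ and $\bar\cN$ be given by Fact \ref{fact:hull}(b), and let $\sigma:\bar\cR\to\cR$ be the inverse of the collapse. It is $\Sigma_1$-elementary and is the identity on $\alpha$.

If $z\subseteq\alpha$ belongs to $\bar\cN$, then $z\in\bar\cR$, and $\sigma(z)=h(\nu)$ for some $\nu<\alpha$. Thus $z=\sigma(z)\cap\alpha=T_\nu\cap\alpha$. By Claim \ref{cl:nosing}, no set in $\bar\cN$ singularizes $\alpha$. So $\bar\cN$ is a proper initial segment of $\cP_\alpha$.

The relation ``$\gamma\in h(\nu)$'' is $\Sigma_1$ over $\cR$ in the standard parameter. Hence $T\cap(\alpha\times\alpha)$ is definable over $\bar\cR$, and so over $\bar\cN$. It therefore belongs to $\cP_\alpha$.
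\end{proof}

By Claim \ref{cl:enough}, for every $\xi<\varepsilon$ there is $\nu<\beta_\xi$ such that
\[
X\cap\beta_\xi=e_{\beta_\xi}(z_{\beta_\xi})=e_{\beta_\xi}(T_\nu\cap\beta_\xi).
\]
By Claim \ref{cl:low}, the set $T\cap(\alpha\times\alpha)$ now witnesses $X\cap\alpha\in\cA_\alpha$. This contradicts \eqref{eq:dodge}, and Theorem \ref{thm:technical} is proved. \qed

\subsection{Proofs of the main theorems}

Since $\Diamond_\delta(\cof\omega_1)$ implies $\Diamond_\delta$, Theorem \ref{thm:gch} is immediate from Theorem \ref{thm:technical}.

For Theorem \ref{thm:main}, suppose there is no inner model with $o(\kappa)=\kappa^{++}$. By Gitik's theorem \cite{gitik}, $2^\beta=\beta^+$ for every singular strong limit $\beta$. Also (H) holds. Indeed, a mouse with a strong cardinal $\kappa$ has some $\mu<\kappa$ with $o(\mu)=\mu^{++}$, and iterating a measure on $\kappa$ through the ordinals leaves behind an inner model with this $\mu$. So Theorem \ref{thm:technical} applies again. \qed

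\section{Sharpness}\label{sec:sharp}

The upper bound is a direct consequence of the work of Woodin and Golshani.

\begin{lemma}\label{lem:upper}
Assume GCH, and let $\kappa$ be $(\kappa+3)$-strong. In some generic extension, diamond fails at infinitely many non-Mahlo inaccessible cardinals.
\end{lemma}

\begin{proof}
Work in the prepared model of \cite[Section 2]{golshani}, with its embedding $j:V\to M$ and measure sequence $u$. By \cite[Sections 2 and 3]{golshani}, the Radin forcing $\mathbb R_{u\restriction\kappa^+}$ makes $\kappa$ a non-Mahlo inaccessible at which diamond fails. The model $M$ contains this $\kappa^+$-c.c.\ forcing and all nice names for subsets of $\kappa$, so it agrees with $V$ on this. Hence, for $u(\kappa^+)$-almost all $v$, the forcing $\mathbb R_v$ does the same to $\kappa_v$.

Force with $\mathbb R_{u\restriction(\kappa^++1)}$. By density, infinitely many such $v$ appear in the generic filter. For each of them, the factorization lemma and the Prikry property show that the subsets of $\kappa_v$ in the extension are those of an $\mathbb R_v$-generic extension.
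\end{proof}

The next lemma shows that any one guessing sequence can be destroyed without large cardinals. Shelah \cite{shelah2} carried out a whole iteration of this kind on a stationary set with a fat complement; here there is a single step and no such restriction.

\begin{lemma}\label{lem:kill}
Let $\delta$ be inaccessible, and for $\alpha<\delta$ let $\cA_\alpha\subseteq P(\alpha)$ have size at most $|\alpha|$. There is a forcing of size $\delta$ which adds no sequences of ordinals of length less than $\delta$, and which adds $X\subseteq\delta$ with $X\cap\alpha\notin\cA_\alpha$ for club many $\alpha$.
\end{lemma}

\begin{proof}
A condition is a pair $(x,c)$, where $c\subseteq\delta$ is nonempty, closed and bounded, $x\subseteq\max c$, and $x\cap\alpha\notin\cA_\alpha$ for all $\alpha\in\acc(c)$. Call $\max c$ its height, and order the conditions by end-extension. We may always add one new point to $c$ and extend $x$ arbitrarily up to it. So only distributivity needs proof.

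Let $p$ be a condition and let $\langle D_\xi\mid\xi<\mu\rangle$ be dense open sets, where $\mu<\delta$ is an infinite cardinal. Choose a continuous increasing sequence of cardinals $\langle\beta_\xi\mid\xi\leq\mu\rangle$, above $\mu$ and the height of $p$, such that each condition of height $\beta_\xi\cdot2$ has an extension in $D_\xi$ of height below $\beta_{\xi+1}$.

For limit $\xi\leq\mu$, write $\cA_{\beta_\xi}=\bigcup_{\zeta<\xi}\cA_{\xi,\zeta}$ with $|\cA_{\xi,\zeta}|\leq\beta_\zeta$. For $\zeta<\mu$ let $I_\zeta=[\beta_\zeta,\beta_\zeta\cdot2)$. Choose $t_\zeta\subseteq I_\zeta$ different from $Z\cap I_\zeta$ for every $Z\in\bigcup_\xi\cA_{\xi,\zeta}$. There are at most $\beta_\zeta$ sets to avoid.

We build a descending sequence of conditions $p_\xi$ below $p$, with $p_\xi$ of height $\beta_\xi$. Given $p_\xi$, add $t_\xi$ to $x$ and the point $\beta_\xi\cdot2$ to $c$. Then extend into $D_\xi$ below height $\beta_{\xi+1}$, and add the point $\beta_{\xi+1}$. At a limit $\xi$, take unions and add the point $\beta_\xi$. This gives a condition, since the sets $t_\zeta$ make $x$ differ from every member of $\cA_{\beta_\xi}$. Finally, $p_\mu\in\bigcap_{\xi<\mu}D_\xi$.
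\end{proof}

This forcing changes neither $K$ nor $V_\delta$. So the sequence of Section \ref{sec:diamond} is the same in the extension, where it no longer guesses. Removing the finitely many exceptions would therefore require different sequences, and we leave this open.

\begin{question}
Does the failure of diamond at the least inaccessible cardinal alone imply an inner model with $o(\kappa)=\kappa^{++}$? Or can it be forced from just an inaccessible?
\end{question}

Our proof uses a club of singular cardinals below $\delta$ in an essential way, which leads to a second question.

\begin{question}
Does the failure of diamond at a Mahlo cardinal imply an inner model with $o(\kappa)=\kappa^{++}$?
\end{question}

\end{document}
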